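\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ov}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
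\newcommand{\Ch}{\mathrm{Ch}}

\allowdisplaybreaks

\begin{document}

\title[A criterion for the existence of Hopf orders]{A criterion for the existence of orders in semisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complex semisimple Hopf algebra admits a Hopf order over a number ring if and only if the scalar invariants built from its integrals are algebraic integers. For a Drinfel'd twist of a group algebra, this happens exactly when the twist is cohomologous to a twist of a Hopf order of the group algebra. We deduce that a non-trivially twisted group algebra which is simple as a Hopf algebra never has such an order, and we decide the existence problem in group-theoretical terms when the Fitting subgroup is abelian or the twist comes from $\Z_p\times\Z_p$. We also construct a semisimple Hopf algebra that does not acquire a Hopf order under any sequence of twists of its product and coproduct. This answers several questions of Cuadra and Meir.
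\end{abstract}
\maketitle

\section*{Introduction}

Much of the arithmetic of the characters of a finite group $G$ comes from the Hopf order $\Z G$ of $\Co G$. Larson \cite{L1} carried part of it over to Hopf algebras: a complex semisimple Hopf algebra $H$ with a Hopf order over a number ring satisfies Kaplansky's sixth conjecture, that is, the dimensions of its irreducible representations divide $\dim H$. Such an order need not exist. Cuadra and Meir proved in \cite[Theorem 2.3]{CM1} that there is none for the Hopf algebra $\B_{p,q}(\zeta)$ of Galindo and Natale \cite{GN1}. This is the Drinfel'd twist of the group algebra of $(\Z_q\rtimes\Z_p)^2$ by
\begin{equation}\label{standard}
J=\frac1p\sum_{i,j=0}^{p-1}\zeta^{-ij}\,\tau^i\ot\sigma^j,
\end{equation}
where $\zeta$ is a primitive $p$-th root of unity and $\langle\sigma,\tau\rangle\simeq\Z_p\times\Z_p$. They form, out of characters and cocharacters, elements that lie in every Hopf order, and they extract from these a number that is not integral. The span of all such elements is called the character support algebra. \par\smallskip

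The same method was later applied to certain twists of alternating and symmetric groups \cite{CM3} and of several groups of Lie type \cite{CCM,CM4}; see also \cite{Ma}. Using the classification of finite simple groups, Carnovale, Cuadra and Masut \cite{CCM} showed that every non-abelian simple group has \emph{some} twist for which no Hopf order exists. In the other direction, \cite{CM4} constructs a Hopf order when the twist comes from an abelian subgroup with a Lagrangian factor inside an abelian normal subgroup. For general $H$, Datt, Kodiyalam and Sunder \cite{DKS} and Meir \cite{Me} studied a family of scalars obtained from the integrals of $H$ and $H^*$, the basic invariants. Meir proved that $H$ satisfies Kaplansky's sixth conjecture if all of them are algebraic integers. \par\smallskip

Our main result is that the obstruction found in \cite{CM1} is the only one, for every semisimple Hopf algebra. By Theorem \ref{main}, $H$ admits a Hopf order over a number ring if and only if its basic invariants are algebraic integers, and if and only if its character support algebra is finitely generated as a module. The theorem holds over any ring between $\Zb$ and $\overline{\Q}$, so it also determines which denominators are needed to define $H$. \par\smallskip

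The proof rests on a statement about arbitrary tensors (Theorem \ref{tensor}): a family of tensors with closed $\GL_d$-orbit has an integral form as soon as all its complete contractions are integral. Invariant theory over $\Z$, as developed by Seshadri \cite{Se}, works with all invariant polynomials with integer coefficients, and the contractions do not span these over $\Z$. The gap is closed by an estimate. The power of $p$ in the denominators of the Reynolds operator grows only polynomially with the degree (Proposition \ref{reynolds}), whereas the absence of an integral form would make it grow exponentially. \par\smallskip

We then turn to twisted group algebras $(\Co G)_J$, with no assumption on $G$ or $J$. A second application of Theorem \ref{tensor} shows that every Hopf order of $(\Co G)_J$ is contained in one obtained by twisting a Hopf order of $\Co G$ (Theorem \ref{untwist}). This settles a question raised in the introduction of \cite{CM4}, and it has the following consequences.
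\begin{enumerate}
\item If $J$ is non-trivial and $(\Co G)_J$ is simple as a Hopf algebra, then it has no Hopf order over a number ring (Theorem \ref{simple}). This answers in full the question of \cite[Section 5]{CM3} that was partially answered in \cite{CCM}. It applies to $\B_{p,q}(\zeta)$ and to \emph{every} non-trivial twist of every simple group. The classification of finite simple groups is not used.
\item If the Fitting subgroup $F(G)$ is abelian, then a Hopf order exists if and only if $J$ becomes trivial on $G/F(G)$ (Corollary \ref{fitting}).
\item For the twist \eqref{standard} in an arbitrary finite group, a Hopf order exists if and only if some non-identity element of $\langle\sigma,\tau\rangle$ lies in an abelian normal subgroup, or $\langle\sigma,\tau\rangle$ lies in a normal subgroup of nilpotency class at most two (Theorem \ref{ranktwo}). So the condition of \cite{CM4} is not necessary. It also follows that a lower-semisolvable Hopf algebra need not have a Hopf order, which answers another question of \cite{CM3}.
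\item There is a semisimple Hopf algebra from which no sequence of twists of the product and the coproduct leads to a Hopf algebra with a Hopf order (Theorem \ref{morita}). This gives a negative answer to both forms of the question in the introduction of \cite{CM1}.
\end{enumerate}
Theorems \ref{main} and \ref{untwist} characterize existence for all twists, but we do not reduce them in general to a condition on subgroups like those in (2) and (3). \par\smallskip

Section 1 collects what we need on orders and twists. The general criterion is proved in Section 2. Section 3 describes the Hopf orders of twisted group algebras and contains (2). The other three applications are in Section 4.

\section{Preliminaries}

We work over $K=\overline{\Q}$, and $H$ denotes a finite dimensional semisimple Hopf algebra over $K$. This is no restriction, since a complex semisimple Hopf algebra has a unique form over $K$, see \cite{St}. Our general references are \cite{Mo} and \cite{R2}. By the theorem of Larson and Radford, a finite dimensional Hopf algebra over $K$ is semisimple if and only if $S^2=id$. We write $\lambda\in H^*$ and $\Lambda\in H$ for the characters of the regular representations of $H$ and $H^*$. They are two-sided integrals, and $\lambda(\Lambda)=\dim H$.

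\subsection{Hopf orders}
Let $\Zb$ be the ring of all algebraic integers. Throughout, $R$ is a ring with $\Zb\subseteq R\subseteq K$. The letter $\Ov$ denotes the localization of $\Zb$ at a maximal ideal lying over a prime $p$. It is a henselian valuation ring, with maximal ideal $\m$, algebraically closed residue field $k$, and valuation $v:K^\times\to\Q$ normalized by $v(p)=1$. Since $\Zb$ is a B\'ezout domain, so is $R$, and $R$ is the intersection of the rings $\Ov$ that contain it. Finitely generated torsion-free $R$-modules are free. \par\smallskip

An \emph{order} of a finite dimensional vector space $V$ over $R$ is the $R$-span $L$ of a basis. Its dual is $L^\star=\{\varphi\in V^*:\varphi(L)\subseteq R\}$. For a subspace $V'$, the module $L\cap V'$ is an order of $V'$ and a direct summand of $L$. Tensor products of orders are taken over $R$. A \emph{Hopf order} of $H$ is an order preserved by the product, unit, coproduct, counit and antipode. As there are finitely many structure constants, $H$ admits a Hopf order over some number ring if and only if it admits one over $\Zb$.

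\begin{lemma}\label{basic}
Let $X$ be a Hopf order of $H$ over $R$.
\begin{enumerate}
\item[(i)] $X^\star$ is a Hopf order of $H^*$.
\item[(ii)] The characters of $H$ lie in $X^\star$ and those of $H^*$ lie in $X$.
\item[(iii)] The intersection of $X$ with a Hopf subalgebra, and its image in a quotient Hopf algebra, are Hopf orders.
\item[(iv)] $X^\star\ot X$ is a Hopf order of the Drinfel'd double $D(H)$, and its tensor square contains the canonical $R$-matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i)--(iii) are \cite[Lemma 1.1 and Propositions 1.2 and 1.9]{CM1}, whose proofs apply to $R$. For (iv), the operations of $D(H)$ are composed of those of $H$ and $H^*$ and the evaluation, and the $R$-matrix can be written with a basis of $X$ and its dual basis.
\end{proof}

\begin{lemma}\label{free}
Let $X$ be an algebra order of $H$ over $R$ and $L$ an order of $H$ with $LX\subseteq L$. If $L^n\simeq X^n$ as right $X$-modules for some $n\geq1$, then $L=wX$ for an invertible $w\in H$.
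\end{lemma}

\begin{proof}
Fix bases of $X$ and $L$. The determinant of $X\to L$, $x\mapsto wx$, is a form in the coordinates of $w\in L$. For a maximal ideal $\mathfrak n$ of $R$, the Krull--Schmidt theorem gives $L/\mathfrak nL\simeq X/\mathfrak nX$, so the form is nonzero modulo $\mathfrak n$. Hence it is a unit of $R$ times a form with coprime coefficients in $\Zb$. By a theorem of Skolem and Dade \cite{Da}, a form with coprime coefficients in $\Zb$ takes a unit value at some point with coordinates in $\Zb$. This point gives $w$.
\end{proof}

\subsection{Drinfel'd twist}
A \emph{twist} for $H$ is an invertible $J\in H\ot H$ with
$$(1\ot J)(id\ot\Delta)(J)=(J\ot1)(\Delta\ot id)(J),\qquad(\varepsilon\ot id)(J)=(id\ot\varepsilon)(J)=1.$$
The Hopf algebra $H_J$ is the algebra $H$ with coproduct $\Delta_J(h)=J\Delta(h)J^{-1}$. For invertible $w\in H$ with $\varepsilon(w)=1$, the twist $J^w=(w\ot w)J\Delta(w)^{-1}$ is \emph{cohomologous} to $J$, and conjugation by $w$ is an isomorphism $H_J\to H_{J^w}$. We call $J$ \emph{trivial} if it is cohomologous to $1\ot1$. If $X$ is an algebra order and $J$ is a unit of $X\ot X$, then $X$ is a Hopf order of $H$ if and only if it is a Hopf order of $H_J$. This is \cite[Proposition 2.4]{CM3}, applied to $J$ and to the twist $J^{-1}$ of $H_J$.

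\subsection{The support of a twist}
Let $G$ be a finite group and $J$ a twist for $KG$. Let $A$ be the space $(KG)^*$ with the product and the $KG$-action given by
$$(ab)(x)=(a\ot b)(J\Delta(x)),\qquad(y\cdot a)(x)=a(xy).$$
Then $G$ acts on $A$ by algebra automorphisms. The \emph{Galois map}
$$\gamma:A\ot A\to\Hom(KG,A),\qquad\gamma(a\ot b)(y)=a\,(y\cdot b),$$
is bijective, because it is the transpose of $\kappa:x\ot y\mapsto J\Delta(x)(1\ot y)$. \par\smallskip

We use the following results of Movshev \cite{Mv} and of Etingof and Gelaki \cite{EG}. The algebra $A$ is semisimple and $G$ permutes its simple factors transitively. Fix a factor $\End(W)$ and let $M$ be its stabilizer. Each $m\in M$ acts on $\End(W)$ as conjugation by an operator $u_m$. These operators form a basis of $\End(W)$, and $\tr(u_m)=0$ for $m\neq1$. Thus $W$ is an irreducible projective representation of $M$ and $|M|=(\dim W)^2$. The conjugacy class of $(M,W)$ determines the cohomology class of $J$, and $J$ is trivial if and only if $M=1$. We call $M$ the \emph{support} of $J$. The twist attached to a non-degenerate $2$-cocycle on the character group of an abelian subgroup has that subgroup as its support. \par\smallskip

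Let $N$ be a normal subgroup of $G$ and $J_{G/N}$ the image of $J$ in $K[G/N]^{\ot2}$. The algebra attached to $J_{G/N}$ is $A^N$. By Clifford theory, $M$ permutes transitively the isotypic components of $W|_{M\cap N}$. We write $I(N)$ for the stabilizer in $M$ of one of them. It is defined up to conjugacy in $M$.

\begin{lemma}\label{inertia}
Every isotypic component of $W|_{M\cap N}$ equals $fW$ for a unique primitive central idempotent $f$ of $A^N$. The support of $J_{G/N}$ is $I(N)N/N$. Moreover, $|M|$ divides $|I(N)|^2$.
\end{lemma}

\begin{proof}
The projection $A^N\to\End(W)^{M\cap N}$ is surjective, as one sees by summing over $N/(M\cap N)$. This gives the first claim. Such an idempotent $f$ lives in the factors of $A$ that are $N$-conjugate to $\End(W)$. Its stabilizer in $G$ therefore lies between $N$ and $MN$, and an element of $M$ fixes $f$ if and only if it fixes $fW$. This gives the second claim. Finally, $[M:I(N)]$ divides $\dim W$. So $[M:I(N)]^2$ divides $|M|$, which is equivalent to the third claim.
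\end{proof}

Let $Y$ be a Hopf order of $KG$ over $R$. We say that an algebra order $B$ of $A$ is \emph{$Y$-Galois} if $Y\cdot B\subseteq B$ and $\gamma(B\ot B)=\Hom_R(Y,B)$.

\begin{lemma}\label{galois}
If $J$ is a unit of $Y\ot Y$, then $Y^\star$ is a $Y$-Galois order of $A$. Conversely, if $A$ has a $Y$-Galois order, then $J$ is cohomologous to a unit of $Y\ot Y$.
\end{lemma}

\begin{proof}
The first claim is dual to $\kappa(Y\ot Y)=Y\ot Y$. Let $B$ be $Y$-Galois and put $L=B^\star\subset KG$. Then $LY\subseteq L$ and $\kappa(L\ot Y)=L\ot L$. As $\kappa$ is right $Y$-linear in the second factor, Lemma \ref{free} gives $L=wY$. Hence $J\Delta(w)(Y\ot Y)=(w\ot w)(Y\ot Y)$. Applying $\varepsilon\ot\varepsilon$ shows that $\varepsilon(w)\in R^\times$, so we may take $\varepsilon(w)=1$. Then $J^{w^{-1}}$ is a unit of $Y\ot Y$.
\end{proof}

\section{Existence of Hopf orders}

In this section we prove the general criterion. We first bound the denominators that appear when one averages over $\GL_d$.

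\subsection{Denominators of the Reynolds operator}
Fix $d\geq1$ and a prime $p$. Let $\int:\Q[\GL_d]\to\Q$ be the invariant functional with $\int1=1$. We use the same symbol for its extensions of scalars. For $\xi\in\End((\Q^d)^{\ot n})$, the endomorphism
$$\rho(\xi)=\int g^{\ot n}\,\xi\,(g^{-1})^{\ot n}\,dg$$
commutes with $\GL_d$. Put $c(n)=\lceil d^2(2+\log_p(dn))\rceil$ for $n\geq1$, and $c(0)=0$.

\begin{proposition}\label{reynolds}
If $\xi$ has integer entries, then $p^{c(n)}\rho(\xi)$ is a $\Z_{(p)}$-linear combination of permutations of the tensor factors.
\end{proposition}

\begin{proof}
Let $n\geq1$. Each entry of $\rho(\xi)$ has the form $\int f/\det^n$, with $f\in\Z[x_{ij}]$ homogeneous of degree $dn$. Consider Cayley's operator $\Omega=\det(\partial/\partial x_{ij})$. For $f$ of degree $dn$, the polynomial $\Omega^nf$ is a constant, and replacing $f(x)$ by $f(gx)$ multiplies it by $\det(g)^n$. So $f/\det^n\mapsto\Omega^nf$ is a left invariant functional on the space of these fractions. That space is a completely reducible module whose only invariants are the constants. Hence the functional is a multiple of $\int$. Cayley's identity $\Omega\det^s=s(s+1)\cdots(s+d-1)\det^{s-1}$, see \cite{CSS}, determines the multiple:
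$$\Omega^nf=\Bigg(\prod_{i=0}^{d-1}\frac{(n+i)!}{i!}\Bigg)\int\frac{f}{\det^n}.$$
The product has valuation at most $\frac{dn}{p-1}+d^2$. If $f=\prod x_{ij}^{a_{ij}}$ is a monomial, then $\Omega^nf$ is an integer multiple of $\prod a_{ij}!$. Legendre's formula gives $v(a!)\geq\frac a{p-1}-1-\log_p(dn)$ for $0\leq a\leq dn$. Therefore
$$v(\Omega^nf)\geq\frac{dn}{p-1}-d^2(1+\log_p(dn)).$$
It follows that $p^{c(n)}\rho(\xi)$ has entries in $\Z_{(p)}$. \par\smallskip

Let $E$ be the $\Z_{(p)}$-module of invariant endomorphisms with entries in $\Z_{(p)}$, and $E_0$ the submodule spanned by the permutations. An element of $E$ commutes with $g^{\ot n}$ for a generic matrix $g$, so its reduction modulo $p$ commutes with $\GL_d(\overline{\F}_p)$. By the theorem of De Concini and Procesi \cite[Section 4]{DP}, the permutations span the commutant of $\GL_d$ on the $n$-th tensor power over any infinite field. Thus $E=E_0+pE$, and $E=E_0$ by Nakayama's lemma.
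\end{proof}

\subsection{Integral forms of tensors}
Let $V$ be a $K$-vector space of dimension $d$, and let $T=(T_1,\ldots,T_r)$ be a family of linear maps $T_i:V^{\ot a_i}\to V^{\ot b_i}$. The group $\GL(V)$ acts on the space of all such families.

\begin{definition}
A \emph{contraction} of $T$ is a scalar $\tr(\varsigma\circ U)$, where $U=T_{i_1}\ot\cdots\ot T_{i_s}$ is an endomorphism of some $V^{\ot n}$ and $\varsigma$ is a permutation of the $n$ factors. An order $L$ of $V$ is \emph{$T$-stable} if $T_i(L^{\ot a_i})\subseteq L^{\ot b_i}$ for all $i$.
\end{definition}

\begin{theorem}\label{tensor}
Assume that the orbit of $T$ is Zariski closed. Then $V$ has a $T$-stable order over $R$ if and only if all contractions of $T$ lie in $R$.
\end{theorem}

\begin{proof}
The condition is clearly necessary. For the converse, identify $V$ with $K^d$ and take a number field $K_0$ containing the entries of the $T_i$. Let $\Sigma$ be the set of primes of $K_0$ at which all contractions are integral. \par\smallskip

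Fix $\mathfrak p\in\Sigma$, lying over $p$, with local ring $D\subset K_0$. The entries of $g^{-1}\cdot T$ are regular functions of $g\in\GL_d$. Let $B\subset K_0[\GL_d]$ be the $D$-algebra that they generate. Let $B_s$ be the $D$-span of the products of at most $s$ of them, and put $a=\max a_i$. We claim that
\begin{equation}\label{growth}
\textstyle\int B_s\subseteq p^{-c(as)}D.
\end{equation}
Such a product is an entry of $g^{-1}\cdot U$, where $U:V^{\ot n}\to V^{\ot n'}$ is a tensor product of at most $s$ of the $T_i$. In particular $n\leq as$. If $n\neq n'$, then its integral is zero, by invariance under scalar matrices. If $n=n'$, then the entry is $\tr(\xi\,(g^{-1})^{\ot n}Ug^{\ot n})$ for a matrix unit $\xi$, and its integral is $\tr(\rho(\xi)U)$. By Proposition \ref{reynolds}, this is $p^{-c(n)}$ times a $\Z_{(p)}$-linear combination of contractions. This proves \eqref{growth}. \par\smallskip

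Suppose that $p^{-1}\in B_s$ for some $s$. Then $p^{-j}\in B_{js}$, and \eqref{growth} gives $j\leq c(ajs)$ for all $j$. This is impossible, since $c$ grows logarithmically. So $p$ is not invertible in $B$, and $B$ is a faithfully flat $D$-algebra of finite type. By \cite[Corollaire 17.16.2]{EGA}, $B$ maps to a quasi-finite faithfully flat $D$-algebra. The quotient of the latter by a suitable minimal prime is a subring of a number field in which $p$ is not invertible. Hence there is a $D$-algebra map $B\to\Ov$ for some $\Ov$ above $\mathfrak p$. Now $B\ot_DK$ is the coordinate ring of the orbit closure of $T$, and the orbit is closed. So this map is a point $g^{-1}\cdot T$ with entries in $\Ov$. The columns of $g$ then span a $T$-stable order over $\Ov$. \par\smallskip

It remains to glue. For almost all $\mathfrak p$ the standard basis already spans a stable order. Take a finite Galois extension $K_1/K_0$ containing the entries of the matrices $g$ found for the remaining $\mathfrak p\in\Sigma$. Their Galois conjugates give a stable lattice in $K_1^d$ at each prime of $K_1$ above those $\mathfrak p$. There is a lattice over the ring of integers of $K_1$ which has these localizations and is standard elsewhere. Let $L$ be its $R$-span. Every $\Ov\supseteq R$ lies above a prime in $\Sigma$, so $\Ov L$ is $T$-stable. The entries of $T$ in a basis of $L$ therefore lie in all such $\Ov$, and hence in $R$.
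\end{proof}

\begin{remark}\label{closed}
The orbit of $T$ is closed if every point in its closure has a finite stabilizer, because an orbit in the boundary would have smaller dimension.
\end{remark}

\subsection{The criterion}
By a \emph{Hopf operation} we mean a map $H^{\ot m}\to H^{\ot n}$ obtained by composing and tensoring the product, unit, coproduct, counit, antipode and permutations of factors. The \emph{basic invariants} of $H$ are the scalars
$$\lambda^{\ot n}\big(f(\Lambda^{\ot m})\big),\qquad f:H^{\ot m}\to H^{\ot n}\ \text{a Hopf operation},$$
compare \cite{DKS,Me}. Allow also arbitrary characters of $H$ in the construction of a map $H^{\ot m}\to H$, and evaluate it at a tensor product of characters of $H^*$. The resulting elements of $H$ are called \emph{character supported}, and their $R$-span is the \emph{character support algebra} $\Ch_R(H)$ of \cite[Definition 1.5]{CM1}.

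\begin{theorem}\label{main}
Let $H$ be a semisimple Hopf algebra over $K$ and $\Zb\subseteq R\subseteq K$. The following are equivalent:
\begin{enumerate}
\item[(i)] $H$ admits a Hopf order over $R$.
\item[(ii)] $\Ch_R(H)$ is a finitely generated $R$-module.
\item[(iii)] All basic invariants of $H$ lie in $R$.
\end{enumerate}
In particular, a complex semisimple Hopf algebra admits a Hopf order over a number ring if and only if its basic invariants are algebraic integers.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) This is the observation of \cite[Proposition 1.6]{CM1}. Fix a basis of a Hopf order. Take a number field $K_0$ containing the structure constants and the coordinates of all characters of $H$ and $H^*$. By Lemma \ref{basic}(ii), the character supported elements have coordinates in $R\cap K_0$, and this ring is noetherian. \par\smallskip

(ii) $\Rightarrow$ (iii) Let $\alpha$ be a basic invariant. Then $\alpha^j1_H$ is character supported for all $j\geq1$. For each $\Ov\supseteq R$, the function $v\circ\varepsilon$ is bounded below on $\Ch_R(H)$. Hence $\alpha\in\Ov$. \par\smallskip

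(iii) $\Rightarrow$ (i) Let $T$ consist of the five structure maps of $H$. Its orbit is closed, by the argument used in \cite{DKS,Me}. Indeed, a point in the closure is a Hopf algebra with $S^2=id$. It is semisimple, so its automorphism group is finite by \cite{R1}, and Remark \ref{closed} applies. \par\smallskip

Every contraction of $T$ is the trace of a Hopf operation $f:H^{\ot n}\to H^{\ot n}$. Recall the trace formula \cite[Section 10.4]{R2}:
$$(\dim H)\tr(\phi)=\lambda\big(S(\Lambda_{(2)})\phi(\Lambda_{(1)})\big),\qquad\phi\in\End(H).$$
Applied to the Hopf algebra $H^{\ot n}$ and to $\phi=f^j$, it shows that $(\dim H)^n\tr(f^j)$ is a basic invariant. Thus, for $\Ov\supseteq R$, the numbers $v(\tr(f^j))$ are bounded below independently of $j$. Let $\alpha_1,\ldots,\alpha_s$ be the distinct eigenvalues of $f$. By inverting a Vandermonde matrix, $\alpha_i^j$ is a linear combination of $\tr(f^j),\ldots,\tr(f^{j+s-1})$ with coefficients independent of $j$. So $v(\alpha_i^j)$ is bounded below, and $\alpha_i\in\Ov$. Therefore $\tr(f)\in R$. Theorem \ref{tensor} gives a $T$-stable order, which is a Hopf order.
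\end{proof}

\begin{corollary}\label{local}
Among the rings $R$ over which $H$ admits a Hopf order there is a smallest one, namely the $\Zb$-algebra generated by the basic invariants. Moreover, $H$ admits a Hopf order over $R$ if and only if it admits one over every $\Ov\supseteq R$. \qed
\end{corollary}

\begin{remark}
The number ring in Theorem \ref{main} cannot be prescribed. Nikshych's Hopf algebra is defined over a cyclotomic field and has a Hopf order over a number ring, but none over a cyclotomic ring of integers \cite{CM2}.
\end{remark}

\section{Orders in twisted group algebras}

In this section $G$ is a finite group and $J$ is an arbitrary twist for $KG$. We keep the notation $A$, $M$, $W$ and $I(N)$ of Section 1. We first reduce the study of the Hopf orders of $(KG)_J$ to those of $KG$.

\subsection{Integral twists}

\begin{theorem}\label{untwist}
Let $X$ be a Hopf order of $(KG)_J$ over $R$. There are an invertible $w\in KG$ with $\varepsilon(w)=1$ and a Hopf order $Y$ of $KG$ over $R$ such that $wXw^{-1}\subseteq Y$ and $J^w$ is a unit of $Y\ot Y$.

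Consequently, $(KG)_J$ admits a Hopf order over $R$ if and only if $J$ is cohomologous to a unit of $Y\ot Y$ for some Hopf order $Y$ of $KG$ over $R$.
\end{theorem}

\begin{proof}
The Hopf algebra $H=(KG)_J$ is triangular, with $R$-matrix $\mathcal R=J_{21}J^{-1}$. So there is a Hopf algebra map $D(H)\to H$ which is the identity on $H$ and sends the canonical $R$-matrix to $\mathcal R$, see \cite[Chapter 13]{R2}. By Lemma \ref{basic}, the image of $X^\star\ot X$ is a Hopf order of $H$ containing $X$. After replacing $X$ by it, we have $\mathcal R\in X\ot X$. \par\smallskip

The left $X$-modules that are free of finite rank over $R$ now form a rigid symmetric monoidal category $\mathcal C$. Extension of scalars to $K$, with the tensor structure given by the action of $J$, is a monoidal functor from $\mathcal C$ to vector spaces. It is symmetric, because conjugation by $J$ turns the usual flip into the symmetry defined by $\mathcal R$. Put $V=KG$. For $0\leq a,b\leq2$ the functor sends $f\in\Hom_X(X^{\ot a},X^{\ot b})$ to the $G$-linear map
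$$\tilde f=J_{(b)}^{-1}\,f\,J_{(a)}:V^{\ot a}\to V^{\ot b},$$
where $J_{(2)}$ is left multiplication by $J$, and $J_{(0)},J_{(1)}$ are identities. Let $T$ consist of the $\tilde f$, with $f$ running through $R$-bases of these nine modules. \par\smallskip

We check the hypotheses of Theorem \ref{tensor}. A symmetric monoidal functor preserves traces. So each contraction of $T$ is the trace of an endomorphism in $\mathcal C$, and lies in $\End_{\mathcal C}(R)=R$. Next, $T$ spans over $K$ all $G$-linear maps $V^{\ot a}\to V^{\ot b}$ with $a,b\leq2$. Among them are the product $g\ot h\mapsto\delta_{g,h}g$, its unit $\sum_gg$, and its separability idempotent $\sum_gg\ot g$. At any point of the orbit closure, the same linear combinations still define a commutative separable algebra. The stabilizer of the point acts by automorphisms of this algebra, so it is finite. Thus the orbit is closed, and there is a $T$-stable order $L\subset KG$. \par\smallskip

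Right multiplications by elements of $X$ belong to $\End_X(X)$, so $LX\subseteq L$. Let $x_1,\ldots,x_d$ be a basis of $X$ and put $f_i(h)=\Delta_J(h)(1\ot x_i)$. Since $X$ is a Hopf order, the $f_i$ are the components of an isomorphism $X^d\to X\ot X$ in $\mathcal C$. The order $L$ is stable under the $\tilde f_i$ and under the maps attached to the components of the inverse. Hence
$$\theta:L\ot X\to L\ot L,\qquad l\ot x\mapsto\Delta(l)J^{-1}(1\ot x),$$
is bijective. It is right $X$-linear in the second factor, so $L=wX$ by Lemma \ref{free}. Computing the image of $\theta$, we get
$$(w\ot w)(X\ot X)=\Delta(w)J^{-1}\Delta_J(X)(1\ot X)=\Delta(w)J^{-1}(X\ot X).$$
So $J\Delta(w)^{-1}(w\ot w)$ is a unit of $X\ot X$. In particular $\varepsilon(w)\in R^\times$, and we may take $\varepsilon(w)=1$. Put $Y=wXw^{-1}$. Conjugation by $w\ot w$ shows that $J^w$ is a unit of $Y\ot Y$. As $Y$ is a Hopf order of $(KG)_{J^w}$, it is also one of $KG$. The converse in the last assertion was recalled in Section 1.
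\end{proof}

\subsection{Orders of group algebras}
Let $Y$ be a Hopf order of $KG$ over $\Ov$, and let $\zeta$ be a primitive $p$-th root of unity. By Lemma \ref{basic}(ii), $G\subset Y$. For a subgroup $\Gamma$ we write $Y_\Gamma=Y\cap K\Gamma$. Put
\begin{equation}\label{defP}
P=\{g\in G:g-1\in\m Y\}.
\end{equation}
The first two parts of the next lemma are classical. They express properties of Larson's group valuations \cite{L2} and the connected-\'etale sequence of a finite flat group scheme.

\begin{lemma}\label{structure}\
\begin{enumerate}
\item[(i)] If $g-1\in\alpha Y$ and $h-1\in\beta Y$, then $[g,h]-1\in\alpha\beta Y$. If $g-1\in(\zeta-1)\m Y$, then $g=1$.
\item[(ii)] $P$ is a normal $p$-subgroup, and the image of $Y$ in $K[G/P]$ is $\Ov[G/P]$.
\item[(iii)] The image of $Y_P$ in $K[P/Z(P)]$ is a local ring.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from $gh-hg=(g-1)(h-1)-(h-1)(g-1)$. If $g-1\in\alpha Y$, then each eigenvalue $\eta$ of $g$ on $KG$ satisfies $v(\eta-1)\geq v(\alpha)$. A root of unity $\eta\neq1$ has $v(\eta-1)\leq v(\zeta-1)$, which gives the second claim. \par\smallskip

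(ii) The group $P$ is the kernel of $G\to(Y/\m Y)^\times$. The eigenvalues of its elements are roots of unity congruent to $1$ modulo $\m$, so it is a $p$-group. The ring $\Ov^G$ of functions on $G$ is integral over $Y^\star$. Hence the maximal ideals of $Y^\star$ are the sets $\{\varphi:\varphi(g)\in\m\}$. Two elements $g,h$ give the same ideal if and only if $g-h\in\m Y$, that is, $Pg=Ph$. Since $\Ov$ is henselian, $Y^\star$ is a product of local rings. Its primitive idempotents are therefore the characteristic functions of the cosets of $P$. Letting them act on $Y$ gives $Y=\bigoplus_{Pg}Y_Pg$, and the claim follows. \par\smallskip

(iii) We may assume $G=P\neq1$, and we use induction on $|P|$. Put $P_1=P/Z(P)$ and $P_2=P_1/Z(P_1)$. Let $Y_1$ and $Y_2$ be the corresponding images of $Y$. By induction, $Y_2$ is local. \par\smallskip

We claim that $C=Y_1\cap KZ(P_1)$ is local. Otherwise, apply the proof of (ii) to $C^\star$, which is a Hopf order in the group algebra of the character group of $Z(P_1)$. It shows that $C$ contains all primitive idempotents of $K\Gamma$ for some subgroup $1\neq\Gamma\leq Z(P_1)$. Take $g\in P$ whose image $\bar g$ is an element of order $p$ in $\Gamma$. Then $\bar g-1\in(\zeta-1)Y_1$. The adjoint action of $Y$ on itself factors through $Y_1$. For $h\in P$ we apply $\bar g-1$ to $h-1\in\m Y$ and obtain $ghg^{-1}-h\in(\zeta-1)\m Y$. By (i), $g$ is central in $P$, a contradiction. \par\smallskip

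So the augmentation ideal of the central Hopf subalgebra $C\ot k$ of $Y_1\ot k$ generates a nilpotent ideal. By the Nichols--Zoeller theorem, the quotient by this ideal has dimension $|P_2|$. It maps onto $Y_2\ot k$, so it equals $Y_2\ot k$. Hence $Y_1\ot k$ is local, and so is $Y_1$.
\end{proof}

\begin{lemma}\label{integral}
For every subgroup $\Gamma$, the left $Y_\Gamma$-module $Y^\star$ is free. If $J$ is a unit of $Y\ot Y$, then
$$\frac1{\sqrt{|M|}}\sum_{m\in M}m\in Y.$$
\end{lemma}

\begin{proof}
We have $Y^\star\simeq Y$ as left $Y$-modules, since a Hopf algebra which is free of finite rank over a local ring is Frobenius \cite{Pa}. Also, $Y$ is free over $Y_\Gamma$, by the Nichols--Zoeller theorem over $k$ and Nakayama's lemma. \par\smallskip

Let $t=\alpha^{-1}\sum_{m\in M}m$ generate the $\Ov$-module of integrals of $Y_M$. By freeness, the $M$-invariants of $Y^\star$ are $t\cdot Y^\star$. So $1_A=t\cdot b$ for some $b\in Y^\star$. Taking traces on $W$ gives $\dim W=\alpha^{-1}|M|\tr_W(b)$. Here $\tr_W(b)\in\Ov$, because $Y^\star$ is an algebra order of $A$. Thus $\alpha\in\sqrt{|M|}\,\Ov$.
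\end{proof}

\begin{remark}
The question in \cite{CM4} is whether one can always have $wXw^{-1}=Y$ in Theorem \ref{untwist}. The inclusion is the best possible statement. If $G$ is abelian and $J$ is non-trivial, then $X=\Zb G$ is a Hopf order of $(KG)_J=KG$. By Lemma \ref{integral}, no twist cohomologous to $J$ is a unit of $X\ot X$.
\end{remark}

\subsection{A condition on normal $p$-subgroups}

\begin{theorem}\label{normalp}
If $(KG)_J$ admits a Hopf order over $\Ov$, then $G$ has a normal $p$-subgroup $P$ which contains all $p$-elements of $I(Z(P))$. Conversely, if $G$ has an abelian normal $p$-subgroup with this property, then $(KG)_J$ admits a Hopf order over $\Ov$.
\end{theorem}

\begin{proof}
By Theorem \ref{untwist} we may assume that $J$ is a unit of $Y\ot Y$, with $Y$ a Hopf order of $KG$. Define $P$ by \eqref{defP} and put $Q=G/P$ and $B=Y^\star$. By Lemma \ref{structure}(ii), $J_Q$ is a unit of $\Ov Q\ot\Ov Q$. By Lemma \ref{integral}, its support $I(P)P/P$ has order prime to $p$. So it suffices to prove that $I(Z(P))\subseteq I(P)$, for a suitable choice of components. \par\smallskip

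By Lemma \ref{galois}, $B^P=(\Ov Q)^\star$ is an $\Ov Q$-Galois order of $A^P$. Hence there is $\sum a_i\ot b_i\in B^P\ot B^P$ with
\begin{equation}\label{sep}
\sum_ia_i\,(x\cdot b_i)=\delta_{x,1}\qquad\text{for all }x\in Q.
\end{equation}
The injectivity of the Galois map shows that $\sum ca_i\ot b_i=\sum a_i\ot b_ic$ for $c\in B^P$. Thus $B^P$ is a separable $\Ov$-algebra. Let $f$ be a primitive central idempotent of $A^P$. The surjection of left $B^P$-modules $B^P\to fB^P$ splits over $\Ov$, so it splits over $B^P$. Over $K$ its only splitting is the inclusion. Therefore $f\in B^P$. \par\smallskip

Let $f'\neq f$ be another such idempotent. Then $f'Bf$ is a direct summand of the $Y_P$-module $B$, so it is projective by Lemma \ref{integral}. Let $Y_1$ be the local ring in Lemma \ref{structure}(iii). The module $Y_1\ot_{Y_P}f'Bf$ is free over $Y_1$. Extending scalars, we find that $f'A^{Z(P)}f$ is a free $K[P/Z(P)]$-module. Its space of invariants is $f'A^Pf=0$, so it is zero. This proves that $f$ is central in $A^{Z(P)}$. By Lemma \ref{inertia}, each isotypic component of $W|_{M\cap Z(P)}$ lies in a single isotypic component of $W|_{M\cap P}$. The stabilizer of the former then stabilizes the latter, as required. \par\medskip

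For the converse, let $P$ be abelian and again put $Q=G/P$. The support $Q_0$ of $J_Q$ has order prime to $p$. Let $u_x$, $x\in Q_0$, be the basis of the corresponding factor of $A^P$, rescaled so that its cocycle takes values in roots of unity. The $Q$-translates of $\bigoplus_x\Ov u_x$ span a $Q$-stable algebra order $B_1$ of $A^P$. The sum over $Q/Q_0$ of the translates of $|Q_0|^{-1}\sum_xu_x^{-1}\ot u_x$ satisfies \eqref{sep}, by Schur's lemma and because $\tr(u_x)=0$ for $x\neq1$. So $B_1$ is separable. As $\Ov$ is henselian and $k$ is algebraically closed, $B_1$ is a product of matrix algebras over $\Ov$. \par\smallskip

Decompose $A=\bigoplus_{\chi\in\widehat P}A_\chi$ into eigenspaces for $P$, so that $A_1=A^P$. The surjectivity of $\gamma$ gives $A_{\chi^{-1}}A_\chi=A_1$, and so each $A_\chi$ is an invertible $A_1$-bimodule. Let $\Phi$ be the set of primitive central idempotents of $A_1$. Each $A_\chi f$, $f\in\Phi$, is a simple bimodule. It contains, up to a scalar, exactly one order that is a $B_1$-bimodule. Hence the orders of the various $A_\chi$ that are $B_1$-bimodules form a group under multiplication, which is an extension of $\widehat P$ by $(K^\times/\Ov^\times)^\Phi\simeq\Q^\Phi$. This extension splits, and its splittings form an affine space over $\Q$. The finite group $G$ acts affinely on this space, so it fixes a splitting $\chi\mapsto B_\chi$. Then $B=\bigoplus_\chi B_\chi$ is a $G$-stable algebra order of $A$. \par\smallskip

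As in \cite{CM4}, let $Y$ be the Hopf order of $KG$ generated by $G$ and the primitive idempotents of $KP$. Then $Y\cdot B\subseteq B$. The module $Y^\star$ is spanned by the right translates of the characters $\chi\in\widehat P$, extended by zero to $G$. Write $1=\sum_jc_jd_j$ with $c_j\in B_{\chi^{-1}}$ and $d_j\in B_\chi$. By \eqref{sep}, $\gamma(\sum_{i,j}c_ja_i\ot b_id_j)$ is the function $\chi\,1_A$, extended by zero. Since $\gamma(B\ot B)$ is a left $B$-submodule of $\Hom_\Ov(Y,B)$ stable under right translations, it is all of $\Hom_\Ov(Y,B)$. So $B$ is $Y$-Galois, and Lemma \ref{galois} finishes the proof.
\end{proof}

As usual, $O_p(G)$ is the largest normal $p$-subgroup of $G$, and $F(G)=\prod_pO_p(G)$.

\begin{corollary}\label{fitting}\
\begin{enumerate}
\item[(i)] Suppose that $O_p(G)$ is abelian. Then $(KG)_J$ admits a Hopf order over $\Ov$ if and only if the support of $J_{G/O_p(G)}$ has order prime to $p$.
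\item[(ii)] Suppose that $O_p(G)=1$ for all $p$ dividing $|M|$. Then $(KG)_J$ admits a Hopf order over $R$ if and only if $1/|M|\in R$.
\item[(iii)] Suppose that $F(G)$ is abelian. Then $(KG)_J$ admits a Hopf order over a number ring if and only if $J_{G/F(G)}$ is trivial.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{inertia}, passing to a quotient group replaces the support by a subquotient. So (i) follows from Theorem \ref{normalp}, and (ii) follows from that theorem with $P=1$ and Corollary \ref{local}. In (iii), if a Hopf order exists, then the support of $J_{G/F(G)}$ has order prime to every $p$. Conversely, suppose that $J_{G/F(G)}$ is trivial. Apply Lemma \ref{inertia} to the group $G/O_p(G)$ and its normal subgroup $N=F(G)/O_p(G)$. We get $I(N)\subseteq N$, so the order of the support of $J_{G/O_p(G)}$ divides $|N|^2$, which is prime to $p$. Now use (i) and Corollary \ref{local}.
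\end{proof}

\begin{remark}
For $G=(\Z_q\rtimes\Z_p)^2$ and the twist \eqref{standard}, part (ii) gives \cite[Theorem 2.3]{CM1}: take for $R$ the integral closure in $K$ of the Dedekind domain considered there. Part (ii) also applies to every twist of a non-abelian simple group or of a symmetric group of degree at least five.
\end{remark}

\section{Non existence of Hopf orders}

We now apply the previous section to three problems: simple twisted group algebras, the twist \eqref{standard} in an arbitrary group, and the effect of repeated twisting.

\subsection{Simple twisted group algebras}
A Hopf algebra is \emph{simple} if it has no proper non-trivial normal Hopf subalgebra. In finite dimension this property is self-dual. Normality in twisted group algebras was characterized by Galindo and Natale \cite{GN2} by means of the Miyashita--Ulbrich action. We need the following sufficient condition, which we prove directly with the same tool.

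\begin{proposition}\label{normal}
Let $N$ be a normal subgroup of $G$ centralized by $I(N)$, and put $H=(KG)_J$. Then the dual of the quotient $(K[G/N])_{J_{G/N}}$ is a normal Hopf subalgebra of $H^*$.
\end{proposition}

\begin{proof}
For $h\in G$ let $A^{(h)}=\{b\in A:ba=(h\cdot a)b\text{ for all }a\in A\}$. Its component in $\End(W)$ is $Ku_h$ if $h\in M$ and zero otherwise, and $g\cdot A^{(h)}=A^{(ghg^{-1})}$. So $A=\bigoplus_hA^{(h)}$. Let $\pr_h$ be the projections. The coefficient of $u_h$ in $a\in\End(W)$ is $\tr(u_h^{-1}a)/\dim W$. It follows that
\begin{equation}\label{twistedtrace}
\pr_h(ba)=\pr_h\big((h\cdot a)\,b\big)\qquad\text{for all }a,b\in A.
\end{equation}

Let $e=|N|^{-1}\sum_{n\in N}n$, and let $E:A\to A^N$ be its action. We claim that $E$ commutes with every $\pr_h$. This is clear if $h$ lies in the normal subgroup $C=C_G(N)$. An element $a\in A^N$ preserves each isotypic component of $W|_{M\cap N}$. So $\tr_W(u_h^{-1}a)=0$ unless $h$ stabilizes one of these components, and in that case $h\in C$. By translation the same holds in the other factors of $A$. Thus $A^N\subseteq\bigoplus_{h\in C}A^{(h)}$. Since $\bigoplus_{h\notin C}A^{(h)}$ is $G$-stable, we get $\pr_hE=0=E\pr_h$ for $h\notin C$. This proves the claim. \par\smallskip

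Next we show that $\Delta_J(e)$ is symmetric. If $\phi=\gamma(a\ot b)$, then \eqref{twistedtrace} gives
$$\gamma(b\ot a)(g)=\sum_h\pr_h\big(hg\cdot\phi(g^{-1}h^{-1})\big),\qquad g\in G.$$
As $E$ commutes with $G$ and with the $\pr_h$, the flip of $A\ot A$ commutes with the operator that corresponds under $\gamma$ to $\phi\mapsto E\circ\phi$. This operator is the transpose of left multiplication by $\Delta_J(e)$, because $\kappa(ex\ot y)=\Delta_J(e)\kappa(x\ot y)$. Hence $\Delta_J(e)$ is symmetric. \par\smallskip

The regular character of $G/N$ is $\lambda'=\lambda(e\,\cdot\,)$. It is a nonzero integral of the Hopf subalgebra $H'\subseteq H^*$ in the statement. We use Sweedler's notation and the antipode of $H$. Since $\lambda$ is a two-sided integral and $S^2=id$, for $x\in H$ we have
$$x_{(1)}\lambda(ex_{(2)})=S(e_{(1)})\lambda(e_{(2)}x)=S(e_{(2)})\lambda(e_{(1)}x)=\lambda(ex_{(1)})x_{(2)}.$$
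So $\lambda'$ is central in $H^*$. The augmentation ideal $H'^+$ is generated by $1-\lambda'/[G:N]$. Therefore $H^*H'^+=H'^+H^*$, and $H'$ is normal by \cite[Section 3.4]{Mo}.
\end{proof}

\begin{theorem}\label{simple}
Let $G$ be a finite group and $J$ a non-trivial twist for $KG$. If $(KG)_J$ is simple as a Hopf algebra, then it does not admit a Hopf order over any number ring.
\end{theorem}

\begin{proof}
Suppose that it admits one. For each prime $p$ dividing $|M|$, let $P_p$ be the subgroup given by Theorem \ref{normalp}. It is non-trivial, because $I(1)=M$. Put $F=\prod_pP_p$ and $N=Z(F)=\prod_pZ(P_p)\neq1$. \par\smallskip

The group $M\cap N$ is the direct product of the groups $M\cap Z(P_p)$. These have coprime orders, so operators $u_m$ coming from different factors commute. Hence each isotypic component of $W|_{M\cap N}$ lies in a single isotypic component of $W|_{M\cap Z(P_p)}$. With compatible choices, $I(N)\subseteq I(Z(P_p))$ for every $p$. So the $p$-part of any element of $I(N)$ lies in $P_p$. Thus $I(N)\subseteq F$, and $I(N)$ centralizes $N$. \par\smallskip

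If $N\neq G$, then Proposition \ref{normal} shows that $(KG)_J$ is not simple. If $N=G$, then $G$ is abelian and $(KG)_J=KG$. This is not simple either, since $|G|$ is divisible by the square $|M|>1$.
\end{proof}

\subsection{Twists supported on $\Z_p\times\Z_p$}
For the twist used in \cite{CM1} we can give a complete answer in every finite group.

\begin{theorem}\label{ranktwo}
Let $G$ be a finite group containing $M=\langle\sigma,\tau\rangle\simeq\Z_p\times\Z_p$, and let $J$ be given by \eqref{standard}. Then $(KG)_J$ admits a Hopf order over a number ring if and only if one of the following holds:
\begin{enumerate}
\item[(a)] Some non-identity element of $M$ lies in an abelian normal subgroup of $G$.
\item[(b)] $M$ lies in a nilpotent normal subgroup of $G$ of class at most two.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\pi\in\Zb$ with $\pi^2=\zeta-1$, and let $D$ be the normal closure of $M$ in $G$. \par\smallskip

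Assume (a), the case covered by \cite{CM4}. There is an abelian normal $p$-subgroup $P$ with $M\cap P\neq1$, and then $I(P)=M\cap P$. Apply Theorem \ref{normalp} with this $P$ at $p$ and with the trivial subgroup at the other primes, and use Corollary \ref{local}. \par\smallskip

Assume (b). We build an order in the manner of \cite{L2}. Let $g_1,\ldots,g_s$ be the conjugates of $\sigma$ and $\tau$, and put $x_i=(g_i-1)/\pi$. These elements are integral over $\Zb$. Let $C$ be the $\Zb$-span of the primitive idempotents of $KZ(D)$. We have $g_ig_j=zg_jg_i$ with $z\in Z(D)$ and $z^p=1$. Hence $(z-1)/\pi^2\in C$ and
$$x_ix_j=z\,x_jx_i+\frac{z-1}{\pi^2}\,(1+\pi x_i+\pi x_j).$$
So the $C$-algebra generated by the $x_i$ is spanned by finitely many ordered monomials. It is normalized by $G$, and together with $G$ it generates an algebra order $Y$ of $KG$. This is a Hopf order, since $\Delta(x_i)=x_i\ot1+g_i\ot x_i$ and $S(x_i)=-g_i^{-1}x_i$. We claim that
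$$J=\sum_{n=0}^{p-1}\ \prod_{i=0}^{n-1}\frac{(\tau-\zeta^i)\ot(\sigma-\zeta^i)}{\zeta^n-\zeta^i}.$$
Indeed, where $\tau\ot1$ and $1\ot\sigma$ act by $\zeta^a$ and $\zeta^b$, with $0\leq a,b<p$, the element $J$ acts by $\zeta^{ab}$. The claim is then the specialization at $q=\zeta$ of the identity
$$q^{ab}=\sum_{n=0}^{p-1}\ \prod_{i=0}^{n-1}\frac{(q^a-q^i)(q^b-q^i)}{q^n-q^i},$$
which counts the $a\times b$ matrices over $\F_q$ by rank. Now $\tau-\zeta^i$ and $\sigma-\zeta^i$ lie in $\pi Y$, and $\zeta^n-\zeta^i$ is a unit times $\pi^2$. So $J\in Y\ot Y$. As $J^p=1\ot1$, it is a unit there, and $Y$ is a Hopf order of $(KG)_J$. \par\medskip

Conversely, suppose that a Hopf order exists and that (a) and (b) both fail. Take $\Ov$ above $p$, a Hopf order $Y$ of $KG$ over $\Ov$ as in Theorem \ref{untwist}, and $P$ as in \eqref{defP}. By Lemma \ref{integral}, $t=\frac1p\sum_{m\in M}m\in Y_M$. Since (a) fails, $M\cap Z(P)=1$ and $I(Z(P))=M$. The proof of Theorem \ref{normalp} gives $M\subseteq P$. We first show:
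\begin{quote}
$(*)$ If $\Gamma\leq M$ has order $p$ and $g\in M\setminus\Gamma$, then the image of $g-1$ in $K[M/\Gamma]$ lies in the image of $\pi Y_M$.
\end{quote}
Let $\Gamma=\langle h\rangle$. If $h-1\in\pi\m Y$, then the conjugates of $h$ commute by Lemma \ref{structure}(i), and (a) holds. So $h-1\notin\pi\m Y$. Hence, after subtracting a constant, there is $\varphi_1\in Y_M^\star$ with $\varphi_1(h)=0$ and $v(\varphi_1(1))\leq v(\pi)$. If $(*)$ fails, then there is likewise $\varphi_2\in Y_M^\star$, constant on the cosets of $\Gamma$, with $\varphi_2(g)=0$ and $v(\varphi_2(1))<v(\pi)$. The power maps are Hopf operations, so the function
$$\varphi(m)=\prod_{i=1}^{p-1}\varphi_1(m^i)\varphi_2(m^i)$$
belongs to $Y_M^\star$. It vanishes at every $m\neq1$, and $v(\varphi(1))<2(p-1)v(\pi)=1$. Then $\varphi(t)=\varphi(1)/p\notin\Ov$. This contradiction proves $(*)$. \par\smallskip

The $p$-group $D\subseteq P$ has class $n\geq3$. The $n$-fold commutator is a non-trivial map $D^n\to Z(D)$, multiplicative in each variable, and $D$ is generated by conjugates of $M$. So there are $h_1,h_2,h_3\in G$, elements $d_4,\ldots,d_n\in D$ and a linear character $\chi$ of $Z(D)$ such that
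$$\phi(x,y,z)=\chi\big([h_1xh_1^{-1},h_2yh_2^{-1},h_3zh_3^{-1},d_4,\ldots,d_n]\big)$$
is non-trivial on $M^3$. Write $\phi=\zeta^\ell$, with $\ell$ a nonzero $\F_p$-trilinear form, and extend $\phi$ trilinearly to $KM$. Group words extend to Hopf operations, and $\chi(Y_{Z(D)})\subseteq\Ov$. Therefore $\phi$ takes values in $\Ov$ on $Y_M^3$. \par\smallskip

If the bilinear form $\ell(x,\cdot,\cdot)$ has rank $r$, then $\phi(x,t,t)=p^{2-r}$. Since $x-1\in\m Y_M$, this is congruent modulo $\m$ to $\phi(1,t,t)=p^2$. Thus $r\leq1$ for every $x\in M$, and the same holds for the other two variables. In a linear space of bilinear forms of rank at most one, all forms share their left factor or all share their right factor. So $\ell$ is the product of a linear form in one variable and a bilinear form in the other two. Fixing that variable shows that the bilinear form has rank one. Hence $\ell(x,y,z)=\ell_1(x)\ell_2(y)\ell_3(z)$, and $\phi$ factors through the groups $M/\ker\ell_i$. Choose $m_i\in M$ with $\ell_i(m_i)=1$. By $(*)$,
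$$\pi^2=\zeta-1=\phi(m_1-1,m_2-1,m_3-1)\in\pi^3\Ov,$$
which is false.
\end{proof}

\begin{remark}
Let $\Gamma$ be a dihedral $2$-group and $s\in\Gamma$ a reflection. Take $G=\Gamma\times\Gamma$, $\sigma=(s,1)$ and $\tau=(1,s)$. The normal closure of $s$ is dihedral of order $|\Gamma|/2$. \par\smallskip

If $|\Gamma|=16$, then (b) holds and (a) fails. So the sufficient condition of \cite{CM4} is not necessary. \par\smallskip

If $|\Gamma|=32$, then both fail, and we get a semisimple Hopf algebra of dimension $2^{10}$ with no Hopf order over a number ring. Semisimple Hopf algebras of prime power dimension are lower-semisolvable \cite{MW}, so this answers the question on semisolvability in \cite{CM3} negatively. It also shows, with $P=G$, that the word ``abelian'' cannot be removed from Theorem \ref{normalp}.
\end{remark}

\subsection{Twisting the product and the coproduct}
A twist of the coproduct preserves the fusion category $\Rep(H)$. A twist of the product preserves the category of comodules, which is Morita equivalent to $\Rep(H)$. So any sequence of such twists preserves the Morita class of $\Rep(H)$. We will construct a class in which no Hopf algebra has a Hopf order over a number ring. \par\smallskip

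We recall some results of Ostrik \cite{Os}. Let $\omega$ be a $3$-cocycle on $G$. The fusion categories Morita equivalent to $\Vect_G^\omega$ are the categories of bimodules over the twisted group algebras $K^{\psi_1}L_1$ in $\Vect_G^\omega$, where $L_1\leq G$ and $d\psi_1=\omega|_{L_1}$. The indecomposable module categories over such a category consist of the $K^{\psi_1}L_1$-$K^{\psi_2}L_2$-bimodules, for a second pair $(L_2,\psi_2)$. This module category has rank one, and so defines a fiber functor, if and only if
\begin{equation}\label{fiber}
G=L_1L_2\quad\text{and}\quad\psi_1/\psi_2\ \text{is non-degenerate on}\ L_1\cap L_2.
\end{equation}

\begin{proposition}\label{exact}
Let $H$ be the Hopf algebra defined by data satisfying \eqref{fiber}. If $O_p(G)=1$ and $H$ admits a Hopf order over a number ring, then $p$ does not divide $|L_1\cap L_2|$.
\end{proposition}

\begin{proof}
The category $\Rep(D(H))$ is the Drinfel'd center of $\Vect_G^\omega$, which contains $\Rep(G)$ as a fusion subcategory. So $D(H)$ has a quotient $(KG)_J$, where $J$ describes the restriction of the fiber functor to $\Rep(G)$. Taking the component of degree $1$ identifies the bimodules above with the projective representations of $L_1\cap L_2$ with cocycle $\psi_1/\psi_2$. An object $U\in\Rep(G)$ acts on them by tensoring with $U|_{L_1\cap L_2}$. If $W$ is the irreducible one, then the restricted fiber functor is $U\mapsto\Hom_{L_1\cap L_2}(W,U\ot W)$. Thus $J$ has support $L_1\cap L_2$. By Lemma \ref{basic}, $(KG)_J$ admits a Hopf order over a number ring, and Theorem \ref{normalp} applies with $P=1$.
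\end{proof}

Let $p$ be odd and $E=\Z_p\times\Z_{p^2}\times\Z_{p^3}$. Let $t_i\in H^2(E,\Z)=\Hom(E,\Q/\Z)$ be the standard generator attached to the factor $\Z_{p^i}$. Put
$$\omega=t_1^2-t_2^2+p^2t_3^2\in H^4(E,\Z)\simeq H^3(E,K^\times).$$

\begin{lemma}\label{abelian}
The pair $(E,\omega)$ has data satisfying \eqref{fiber}. However, there is no decomposition $E=E_1\times E_2$ with $\omega$ trivial on $E_1$ and on $E_2$.
\end{lemma}

\begin{proof}
For the class $at^2\in H^4(\Z_n,\Z)$, the center of $\Vect_{\Z_n}^{at^2}$ is the pointed braided category given by the abelian group and quadratic form
$$\langle x,y:nx=0,\ ny=2ax\rangle,\qquad ix+jy\mapsto\frac{ij}n+\frac{aj^2}{n^2}\in\Q/\Z,$$
see \cite{CGR}. A global change of sign does not affect what follows. Write $\langle\pm1/m\rangle$ for the form $j\mapsto\pm j^2/m$ on $\Z_m$. For $(n,a)=(p,1)$ and $(p^2,-1)$, the element $y$ is a generator, and we get $\langle1/p^2\rangle$ and $\langle-1/p^4\rangle$. For $(n,a)=(p^3,p^2)$, the orthogonal generators $y$ and $2x-py$ give $\langle1/p^4\rangle\perp\langle-1/p^2\rangle$. As $p$ is odd, the sum of these forms is the hyperbolic form of $\Gamma=\Z_{p^2}\times\Z_{p^4}$. So $\Vect_E^\omega$ and $\Vect_\Gamma$ have braided equivalent centers, and they are Morita equivalent by \cite[Theorem 3.1]{ENO}. Since $\Vect_\Gamma$ has a fiber functor, the first claim follows. \par\smallskip

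Let $E=E_1\times E_2$. By the Krull--Schmidt theorem, one of the $E_i$ contains a cyclic direct factor of $E$ of order $p^2$. Let $z=(a,b,pc)$ generate it. Since $pz\notin p^2E$, the integer $b$ is prime to $p$. Let $t$ be the standard generator of $H^2(\langle z\rangle,\Z)$. Then $t_1,t_2,t_3$ restrict to $pat$, $bt$, $ct$. So $\omega$ restricts to $-b^2t^2$, which is nonzero in $H^4(\langle z\rangle,\Z)\simeq\Z_{p^2}$.
\end{proof}

\begin{theorem}\label{morita}
Let $p$ be an odd prime and $q$ a prime with $q\equiv1\pmod{p^3}$. There is a semisimple Hopf algebra $H$ of dimension $p^6q^3$ such that no Hopf algebra $H'$ with $\Rep(H')$ Morita equivalent to $\Rep(H)$ admits a Hopf order over a number ring. In particular, this holds for every $H'$ obtained from $H$ by a sequence of twists of the product and the coproduct.
\end{theorem}

\begin{proof}
Let $E$ act faithfully and diagonally on $\F_q^3$, put $G=\F_q^3\rtimes E$, and inflate $\omega$ to $G$. Then $O_p(G)=1$. Let $(L_1,\psi_1)$ and $(L_2,\psi_2)$ be the data for $(E,\omega)$ given by Lemma \ref{abelian}. The subgroups $\F_q^3\rtimes L_1$ and $L_2$, with the inflation of $\psi_1$ and with $\psi_2$, satisfy \eqref{fiber} for $(G,\omega)$. They define a semisimple Hopf algebra $H$ of dimension $|G|$. \par\smallskip

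Any $H'$ as in the statement comes from data $(L_1',\psi_1')$ and $(L_2',\psi_2')$ for $(G,\omega)$. Suppose that it admits a Hopf order over a number ring. By Proposition \ref{exact}, $|L_1'\cap L_2'|$ is prime to $p$. Let $E_i$ be the image of $L_i'$ in $E$. A Sylow $p$-subgroup of $L_i'$ maps isomorphically onto $E_i$, so $\omega$ is trivial on $E_i$. From $G=L_1'L_2'$ we get $E=E_1E_2$ and $|E|=|E_1||E_2|$. Hence $E=E_1\times E_2$, contrary to Lemma \ref{abelian}.
\end{proof}

\end{document}
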